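# Kottwitz's epsilon factor formula by wall-crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a maximal torus of a connected reductive group $G$ over a local field. Kottwitz expressed an epsilon factor of $T$ as the product of the sign $e(G)$ and a Weil index. We give a short proof that treats all groups and all characteristics at once. Each Weyl chamber determines a line in a spinor module and a line in a representation of highest weight $\rho$. Comparing these lines across walls gives an action of the pin cover of the Weyl group, and the formula follows from this action.

## 1. Introduction

### 1.1. The theorem

Let $F$ be a field, $K$ a separable closure, and $\Gamma=\operatorname{Gal}(K/F)$. We write $\operatorname{Br}(F)=H^2(\Gamma,K^\times)$ additively.

Let $G$ be a connected reductive $F$-group and $T\subset G$ a maximal $F$-torus. Let $G_0$ be a quasi-split inner form of $G$, and let $T_0$ be a maximal $F$-torus in a Borel $F$-subgroup $B_0\subset G_0$. Three objects are attached to these data.

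**A virtual representation.** Put $U=X_*(T)_{\mathbb R}-X_*(T_0)_{\mathbb R}$. Real representations of finite groups are self-dual, so we may equally use character groups.

**A quadratic form.** Let $V$ be the $T$-stable complement of $\operatorname{Lie}T$ in $\operatorname{Lie}G$. Then $V_K=\bigoplus_\alpha\mathfrak g_\alpha$ is the sum of the root spaces. View it inside the Lie algebra of the simply connected cover $G_{\rm sc}$ of the derived group, where $H_\alpha=d\alpha^\vee(1)$ is nonzero. The form $Q_V$ is the orthogonal sum of the forms on the planes $\mathfrak g_\alpha\oplus\mathfrak g_{-\alpha}$ defined by
$$[X,Y]=Q_V(X+Y)\,H_\alpha\qquad(X\in\mathfrak g_\alpha,\ Y\in\mathfrak g_{-\alpha}).$$
It is nondegenerate and defined over $F$.

**A Brauer class** [Ko83]. Choose an inner twist $\xi:G_{0,K}\to G_K$, so that $\xi^{-1}\sigma\xi\sigma^{-1}=\operatorname{Int}(g_\sigma)$ with $g_\sigma\in G_{0,\rm ad}(K)$. Let $Z$ be the centre of $G_{0,\rm sc}$ and $\rho$ the half-sum of the positive roots. Let $b(G)$ be the image of the cocycle $(g_\sigma)$ under
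$$H^1(F,G_{0,\rm ad})\longrightarrow H^2_{\rm fppf}(F,Z)\xrightarrow{\ \rho\ }H^2(F,\mathbb G_m)=\operatorname{Br}(F).$$
Since $2\rho$ is trivial on $Z$, we have $2b(G)=0$.

For a local field $F$ and $x\in\operatorname{Br}(F)$, put $\zeta(x)=\exp(2\pi\sqrt{-1}\operatorname{inv}x)$. The Kottwitz sign is $e(G)=\zeta(b(G))\in\{\pm1\}$. We write $\gamma$ for the Weil index [We64] and $\epsilon$ for the local epsilon factor in Langlands's normalization, denoted $\epsilon_L$ in [Ta79]. The epsilon factor of a real representation is that of its complexification.

**Theorem A** (Kottwitz [Ko16]). *Let $F$ be any local field, archimedean or not and of any characteristic. For every nontrivial additive character $\psi$ of $F$,*
$$e(G)\,\gamma(Q_V,\psi)=\epsilon\bigl(X_*(T)_{\mathbb C}-X_*(T_0)_{\mathbb C},\psi\bigr).$$

We deduce this from an identity over an arbitrary field. Write $\mathrm{sw}_k$ for the Stiefel–Whitney classes of a virtual real representation of $\Gamma$. For $x\in H^2(\Gamma,\{\pm1\})$, let $\bar x$ be its image in $\operatorname{Br}(F)$, which is zero in characteristic $2$. Let $\chi_Q$ and $c(Q)$ be the discriminant character and the Clifford invariant of an even-dimensional quadratic form $Q$; they are defined in §2.

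**Theorem B.** *Over any field $F$,*
$$\chi_{Q_V}=\det U,\qquad c(Q_V)=b(G)+\overline{\mathrm{sw}_2(U)}.$$

### 1.2. Previous work

To my knowledge, the only earlier proof of Theorem A is Kottwitz's. The theorem is applied to $L$-packets by Kaletha [Ka15]. Related results concern the Killing form. Gan [Ga98] related it to $e(G)$. Morales [Mo98] expressed its Hasse–Witt invariant, in characteristic zero, through the Tits algebra of $\rho$ and invariants of the Galois action on the Dynkin diagram.

Kottwitz reduces to quasi-split, absolutely simple groups. He then passes to Vinberg's enlargement of the group and constructs invariant quadratic forms over $\mathbb Z$. He compares two tori by Fröhlich's theorem [Fr85], which he extends to characteristic $2$. This requires spinor norm computations and a comparison of Stiefel–Whitney classes before and after reduction modulo $p$. The invariant form degenerates for types $B,C,F_4$ in characteristic $2$ and for $G_2$ in characteristic $3$, and these cases need a separate argument.

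### 1.3. What is new

The contribution of this paper is a new proof, which needs none of the steps just listed. It works directly with the given pair $(G,T)$ and distinguishes no cases by type or characteristic.

The new ingredient is the family of wall-crossing operators in §4. Their relations follow from one rank-two computation. The only use of classification is the list of heights in a rank-two root system.

The arithmetic inputs are the same as Kottwitz's: Deligne's theorem on orthogonal root numbers and the Jacquet–Langlands formula for the Weil index of a norm form. Both are stated in §6, and neither involves a reductive group. No result of [Ko16] is assumed.

Several ideas are borrowed. Pure spinors are classical [Ch54]. The description of $b(G)$ by a representation is Tits's construction [Ti71], used for $\rho$ in [Mo98]. The comparison of spinors with that representation is suggested by Kostant's $\rho$-decomposition of the Clifford algebra of a complex semisimple Lie algebra [Kos97]. For the pin cover of a Weyl group and its presentation, see [Mor76, Ci10]. The passage from Theorem B to Theorem A follows the plan of [Ko16, Appendices D–F] and is proved here in full.

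## 2. Projective actions and spinors

All cochains on $\Gamma$ are locally constant, and real representations of $\Gamma$ factor through finite quotients.

A *projective action* of $\Gamma$ on a nonzero finite-dimensional $K$-space is a family of $\sigma$-semilinear bijections $A_\sigma$, whose matrices are locally constant in $\sigma$, such that
$$A_\sigma A_\tau=a(\sigma,\tau)A_{\sigma\tau},\qquad a(\sigma,\tau)\in K^\times.$$
The multiplier $a$ is a $2$-cocycle. We call $[a]\in\operatorname{Br}(F)$ the *class* of the action. Rescaling the $A_\sigma$ does not change it.

*A projective action that preserves a line has class zero.* Indeed, if $A_\sigma v=\lambda_\sigma v$ with $v\neq0$, then $a(\sigma,\tau)=\lambda_\sigma\,\sigma(\lambda_\tau)\,\lambda_{\sigma\tau}^{-1}$.

For the rest of this section, let $(V,Q)$ be any quadratic space over $F$ of positive even dimension with nondegenerate polar form. In every characteristic it is an orthogonal sum of planes $(E,\lambda\operatorname{Nm}_E)$, where $E$ is a quadratic étale algebra, $\operatorname{Nm}_E$ is its norm, and $\lambda\in F^\times$. In particular $V_K=N\oplus N'$ with $Q$ vanishing on $N$ and on $N'$.

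Let $\mathrm{Cl}$ be the Clifford algebra of $V_K$, with $v^2=Q(v)$. For any such decomposition, $\mathrm{Cl}$ acts on $\bigwedge N'$, with $N'$ acting by exterior multiplication and $N$ by contraction. In every characteristic this gives isomorphisms [KMRT, Proposition 8.3]
$$\mathrm{Cl}\cong\operatorname{End}\bigl(\textstyle\bigwedge N'\bigr),\qquad \mathrm{Cl}^{\rm even}\cong\operatorname{End}\bigl(\bigwedge^{\rm even}N'\bigr)\times\operatorname{End}\bigl(\bigwedge^{\rm odd}N'\bigr).$$

So $\mathrm{Cl}$ has a unique simple module $S$ up to isomorphism, the *spinor module*. It has exactly two simple $\mathrm{Cl}^{\rm even}$-submodules $S^0$ and $S^1$. Vectors act as odd operators on $S=S^0\oplus S^1$. The model $\bigwedge N'$ also shows:

> **(S)** For every $N$ as above, the subspace of $S$ killed by $N$ is a line, contained in $S^0$ or in $S^1$.

By the Skolem–Noether theorem there is a projective action $(A_\sigma)$ on $S$, unique up to rescaling, such that
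$$A_\sigma\, v=\sigma(v)\,A_\sigma\qquad(v\in V_K).\tag{1}$$
We define $c(Q)$ to be its class. Each $A_\sigma$ normalizes $\mathrm{Cl}^{\rm even}$, so it either preserves or interchanges $S^0$ and $S^1$. We put $\chi_Q(\sigma)=1$ or $-1$ accordingly. These are the usual Clifford invariant and discriminant character, but we use only the definitions just given. For $V=0$ both are trivial.

## 3. Two lines for each chamber

In §§3–5 the field $F$ is arbitrary.

The objects in Theorem B do not change when $G$ is replaced by $G_{\rm sc}$. For $Q_V$ and $b(G)$ this holds by definition. For $U$, the two discarded summands $X^*(G)_{\mathbb R}$ and $X^*(G_0)_{\mathbb R}$ are isomorphic through $\xi$. The theorem is trivial if there are no roots. So assume that $G$ is semisimple, simply connected and nontrivial. Let $R$ be the root system of $T$ and $W$ its Weyl group.

Let $S$ be the spinor module of $Q_V$, with its projective action $(A_\sigma)$ of class $c(Q_V)$. We need a second projective action, of class $b(G)$.

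The character $\rho$ of $T_0$ is defined over $F$. Inducing it from the Borel subgroup opposite to $B_0$ gives a finite-dimensional representation $M_0$ of $G_0$ over $F$. In $M=M_0\otimes_FK$ the weight $\rho$ has multiplicity one, and every weight is $\rho$ minus a sum of positive roots [Ja03, II.2.1, 2.2, 2.6]. We do not need $M$ to be irreducible.

The group scheme $Z$ therefore acts on $M_0$ by $\rho$, and we obtain a morphism of central extensions
$$\begin{array}{ccccccccc}
1&\to&Z&\to&G_0&\to&G_{0,\rm ad}&\to&1\\
&&\downarrow{\scriptstyle\rho}&&\downarrow&&\downarrow\\
1&\to&\mathbb G_m&\to&\mathrm{GL}(M_0)&\to&\mathrm{PGL}(M_0)&\to&1.
\end{array}$$
Lift the image of $g_\sigma$ in $\mathrm{PGL}(M)$ to $h_\sigma\in\mathrm{GL}(M)$, and put $B_\sigma=h_\sigma\circ(1\otimes\sigma)$. This projective action has multiplier $h_\sigma\sigma(h_\tau)h_{\sigma\tau}^{-1}$. By naturality of the connecting map, its class is $b(G)$.

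Let $G_K$ act on $M$ through $\xi^{-1}$. The relation $\xi^{-1}\sigma=\operatorname{Int}(g_\sigma)\sigma\xi^{-1}$ and its derivative give
$$B_\sigma\, g=\sigma(g)B_\sigma,\qquad B_\sigma X=\sigma(X)B_\sigma\qquad(g\in G(K),\ X\in\operatorname{Lie}G_K).\tag{2}$$

By a *chamber* we mean a positive system $P\subset R$. Let $\rho_P$ be the half-sum of its roots, and define
$$S_P=\{\eta\in S:\ \mathfrak g_\alpha\eta=0\text{ for all }\alpha\in P\},\qquad M_P=\text{the }\rho_P\text{-weight space of }M.$$
By (S), $S_P$ is a line. By $W$-symmetry, $M_P$ is a line, and every weight of $M$ is $\rho_P$ minus a sum of roots in $P$. By (1) and (2),
$$A_\sigma S_P=S_{\sigma P},\qquad B_\sigma M_P=M_{\sigma P}.\tag{3}$$

A root vector acts on $S$ through the Clifford algebra and on $M$ through the Lie algebra. Call $(X,Y)\in\mathfrak g_\alpha\times\mathfrak g_{-\alpha}$ a *normalized pair for $\alpha$* if $[X,Y]=H_\alpha$. By the definition of $Q_V$, this is equivalent to $XY+YX=1$ in the Clifford algebra. Such a pair is unique up to $(X,Y)\mapsto(\lambda X,\lambda^{-1}Y)$, and $(Y,X)$ is a normalized pair for $-\alpha$.

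**Lemma 1.** *Let $\alpha$ be a simple root of $P$, let $P'=s_\alpha P$, and let $(X,Y)$ be a normalized pair for $\alpha$. Then $Y$ gives isomorphisms $S_P\to S_{P'}$ and $M_P\to M_{P'}$. In both cases the inverse is $X$.*

*Proof.* We have $P'=(P\setminus\{\alpha\})\cup\{-\alpha\}$. In the Clifford algebra $Y^2=0$, and $Y$ anticommutes with $\mathfrak g_\beta$ for $\beta\in P\setminus\{\alpha\}$. Hence $YS_P\subset S_{P'}$. Since $\rho_{P'}=\rho_P-\alpha$, we also have $YM_P\subset M_{P'}$.

The vector $X$ kills both $S_P$ and $M_P$. Therefore
$$XY=XY+YX=1\ \text{ on }S_P,\qquad XY=[X,Y]=\langle\rho_P,\alpha^\vee\rangle=1\ \text{ on }M_P.$$
All four spaces are lines, so the lemma follows. ∎

On $M$ these isomorphisms come from the group. A normalized pair determines a root homomorphism $\phi:\mathrm{SL}_2\to G_K$ whose derivative sends the standard upper and lower nilpotent matrices to $X$ and $Y$. Put
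$$x=\phi\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad y=\phi\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad n(X,Y)=yx^{-1}y=\phi\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The element $n(X,Y)$ lifts $s_\alpha$, and its square is $\alpha^\vee(-1)$.

In the situation of Lemma 1, $\rho_P+k\alpha$ is a weight of $M$ only for $k=0,-1$. So $x$ and $y$ preserve $M_P\oplus M_{P'}$ and act on it as $1+X$ and $1+Y$. Multiplying out and using Lemma 1, we get
$$n(X,Y)=Y\ \text{ on }M_P,\qquad n(X,Y)=-X\ \text{ on }M_{P'}.\tag{4}$$

We will use the *braid relations* [Ti66], [Sp98, Proposition 9.3.2]. If $n$ and $n'$ are such lifts for two distinct simple roots, and the product of the two reflections has order $m$, then $nn'n\cdots=n'nn'\cdots$, with $m$ factors on each side.

## 4. Wall-crossing

After composing $\xi$ with an inner automorphism, we may assume that $\xi(T_0)=T$. Let $P_0$ be the chamber of $\xi(B_0)$, with simple roots $\alpha_i$ and simple reflections $s_i$. Let $m_{ij}$ be the order of $s_is_j$. Label the simple roots of any chamber $P=wP_0$ by $\alpha_i(P)=w\alpha_i$.

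Put
$$L_P=\operatorname{Hom}_K(M_P,S_P),\qquad L=\bigoplus_PL_P.$$
Define a linear operator $t_i$ on $L$ as follows. Given $P$, put $\alpha=\alpha_i(P)$ and choose a normalized pair $(X,Y)$ for $\alpha$. For $f\in L_P$, let $t_if\in L_{s_\alpha P}$ be the composite
$$M_{s_\alpha P}\xrightarrow{\ X\ }M_P\xrightarrow{\ f\ }S_P\xrightarrow{\ Y\ }S_{s_\alpha P}.$$
This does not depend on the pair. By Lemma 1 we may also write $t_if=YfY^{-1}$. Note that
$$t_iL_{wP_0}=L_{ws_iP_0}.\tag{5}$$

**Proposition 2.** *For all $i$ and $j$, we have $(t_jt_i)^{m_{ij}}=(-1)^{m_{ij}-1}$.*

*Proof.* If $\alpha=\alpha_i(P)$, then $\alpha_i(s_\alpha P)=-\alpha$. So Lemma 1 gives $t_i^2=1$, which is the case $i=j$.

Now let $i\ne j$ and $m=m_{ij}$, and fix $P$. Let $\delta_1,\delta_2,\delta_3,\dots$ be the alternating sequence $\alpha_i(P),\alpha_j(P),\alpha_i(P),\dots$. Applying $t_i,t_j,t_i,\dots$ takes us around a loop of $2m$ chambers, starting at $P$. The simple root used at step $k$ is
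$$\beta_k=s_{\delta_1}\cdots s_{\delta_{k-1}}\delta_k.$$
The roots $\beta_1,\dots,\beta_m$ are the positive roots of the rank-two system with base $\delta_1,\delta_2$, and $\beta_{m+k}=-\beta_k$.

Choose normalized pairs for $\alpha_i(P)$ and $\alpha_j(P)$. Let $r_k\in G(K)$ be the resulting lift of $s_{\delta_k}$. For $1\le k\le m$, apply $\operatorname{Ad}(r_1\cdots r_{k-1})$ to the chosen pair for $\delta_k$. This gives a normalized pair $(X_k,Y_k)$ for $\beta_k$. Use this pair at step $k$, and use $(Y_k,X_k)$ at step $m+k$.

The word
$$X_m\cdots X_1\,Y_m\cdots Y_1$$
acts on $S_P$ by a scalar $\lambda_S$ and on $M_P$ by a scalar $\lambda_M$. The operator $(t_jt_i)^m$ acts on $L_P$ by $\lambda_S/\lambda_M$.

*The scalar $\lambda_S$.* In the Clifford algebra the $X_k$ anticommute, so reversing their order introduces the sign $(-1)^{m(m-1)/2}$. By Lemma 1, $X_1\cdots X_mY_m\cdots Y_1$ is the identity on $S_P$. Hence
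$$\lambda_S=(-1)^{m(m-1)/2}.$$

*The scalar $\lambda_M$.* Put
$$n_k=n(X_k,Y_k)=(r_1\cdots r_{k-1})\,r_k\,(r_1\cdots r_{k-1})^{-1}.$$
Then $n_m\cdots n_1=r_1\cdots r_m$. By (4), $Y_k$ acts at step $k$ as $n_k$, and $X_k$ acts at step $m+k$ as $-n_k$. So the word acts on $M_P$ as $(-1)^m(r_1\cdots r_m)^2$.

We have $r_1\cdots r_m=r_m\cdots r_1$. For odd $m$ the two words are the same, and for even $m$ this is the braid relation. Also, since $r_k^2=\delta_k^\vee(-1)$,
$$r_1\cdots r_{k-1}\,r_k^2=\beta_k^\vee(-1)\,r_1\cdots r_{k-1}.$$
Applying this for $k=m,m-1,\dots,1$ gives
$$(r_1\cdots r_m)^2=r_1\cdots r_m\,r_m\cdots r_1=\prod_{k=1}^m\beta_k^\vee(-1).$$
This element acts on $M_P$ by $(-1)^h$, where $h=\sum_k\langle\rho_P,\beta_k^\vee\rangle$.

The number $\langle\rho_P,\beta_k^\vee\rangle$ is the height of $\beta_k^\vee$ in the dual rank-two system. In each reduced rank-two system ($m=2,3,4,6$), the positive roots have heights $1,2,\dots,m-1$, with height $1$ occurring twice and the others once. Thus $h=1+m(m-1)/2$, and
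$$\lambda_M=(-1)^{m+1+m(m-1)/2}.$$
Therefore $\lambda_S/\lambda_M=(-1)^{m-1}$. ∎

## 5. Proof of Theorem B

Give $\mathfrak a=X^*(T)_{\mathbb R}$ an inner product invariant under the finite group $\operatorname{Aut}(R)$. Identify $\mathfrak a$ with $X^*(T_0)_{\mathbb R}$ by $\xi$.

The Galois action coming from $T_0$ is a homomorphism $\sigma\mapsto\theta_\sigma$ with $\theta_\sigma P_0=P_0$. Call this representation $\mathfrak a_0$, and write $\theta_\sigma\alpha_i=\alpha_{\sigma(i)}$. The Galois action coming from $T$ has the form $\sigma\mapsto w_\sigma\theta_\sigma$ with $w_\sigma\in W$. Thus
$$U=\mathfrak a-\mathfrak a_0,\qquad(\det U)(\sigma)=\det w_\sigma,\qquad\sigma P_0=w_\sigma P_0.$$

### 5.1. The discriminant

By Lemma 1, the lines $S_P$ of adjacent chambers have opposite parity. Hence $S_{wP_0}$ and $S_{P_0}$ have the same parity exactly when $\det w=1$. Since $A_\sigma S_{P_0}=S_{w_\sigma P_0}$, we get $\chi_{Q_V}(\sigma)=\det w_\sigma$. This is the first assertion.

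### 5.2. The pin cover

Form the real Clifford algebra of $\mathfrak a$, with $u^2=|u|^2$. Its unit vectors generate a group $\mathrm{Pin}$. Sending a unit vector to the corresponding reflection gives a central extension
$$1\to\{\pm1\}\to\mathrm{Pin}\xrightarrow{\ \pi\ }\mathrm O(\mathfrak a)\to1.$$
The class $\mathrm{sw}_2$ of a representation $\Gamma\to\mathrm O(\mathfrak a)$ is the class of the pulled-back extension. (This group is $\mathrm{Pin}^+$, in which reflections lift to involutions; see [KT90, §1].)

The group $\mathrm O(\mathfrak a)$ acts on the Clifford algebra, and so on $\mathrm{Pin}$, by functoriality. Write $|x|\in\mathbb Z/2$ for the parity of $x\in\mathrm{Pin}$. Then
$$xyx^{-1}=(-1)^{|x||y|}\,\pi(x)(y)\qquad(x,y\in\mathrm{Pin}),\tag{6}$$
as one checks on unit vectors.

Choose lifts $\tilde w_\sigma,\tilde\theta_\sigma\in\mathrm{Pin}$ of $w_\sigma,\theta_\sigma$. Define signs $p$ and $p_0$ by
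$$\tilde w_\sigma\,\theta_\sigma(\tilde w_\tau)=p(\sigma,\tau)\,\tilde w_{\sigma\tau},\qquad\tilde\theta_\sigma\tilde\theta_\tau=p_0(\sigma,\tau)\,\tilde\theta_{\sigma\tau}.$$

**Lemma 3.** *The cocycle $p$ represents $\mathrm{sw}_2(U)$.*

*Proof.* By (6),
$$(\tilde w_\sigma\tilde\theta_\sigma)(\tilde w_\tau\tilde\theta_\tau)=p(\sigma,\tau)\,(-1)^{|\tilde\theta_\sigma||\tilde w_\tau|}\,p_0(\sigma,\tau)\;\tilde w_{\sigma\tau}\tilde\theta_{\sigma\tau}.$$
This says that
$$\mathrm{sw}_2(\mathfrak a)=[p]+\mathrm{sw}_1(\mathfrak a_0)\cup\mathrm{sw}_1(U)+\mathrm{sw}_2(\mathfrak a_0).$$
The Whitney formula for $\mathfrak a=\mathfrak a_0+U$ is the same equation with $\mathrm{sw}_2(U)$ in place of $[p]$. ∎

Let $\widetilde W=\pi^{-1}(W)$. It is generated by $-1$ and the unit vectors $u_i=\alpha_i/|\alpha_i|$.

**Lemma 4.** *There is a homomorphism $t:\widetilde W\to\mathrm{GL}(L)$ with $t(u_i)=t_i$ and $t(-1)=-1$.*

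*Proof.* For $i\ne j$, the angle between $u_i$ and $-u_j$ is $\pi/m$, where $m=m_{ij}$. So $-u_ju_i=\cos(\pi/m)+\omega\sin(\pi/m)$ for an element $\omega$ with $\omega^2=-1$. Hence $(u_ju_i)^m=(-1)^{m-1}$. This also holds for $i=j$.

Consider the abstract group generated by symbols $u_i$ and a central element $z$, with relations
$$z^2=1,\qquad(u_ju_i)^{m_{ij}}=z^{m_{ij}-1}.$$
It surjects onto $\widetilde W$. Its quotient by $\langle z\rangle$ is $W$, by the Coxeter presentation, so its order is at most $2|W|=|\widetilde W|$. These relations therefore present $\widetilde W$. By Proposition 2 they hold for the operators $t_i$, with $z$ acting as $-1$. ∎

### 5.3. The Brauer class

By (3), the formula
$$C_\sigma f=A_\sigma fB_\sigma^{-1}\qquad(f\in L_P)$$
defines a projective action on $L$ with $C_\sigma L_P=L_{\sigma P}$. Its multiplier is the quotient of the multipliers of $(A_\sigma)$ and $(B_\sigma)$. So its class is $c(Q_V)-b(G)$.

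If $(X,Y)$ is a normalized pair for $\alpha_i(P)$, then $(\sigma X,\sigma Y)$ is a normalized pair for $\sigma(\alpha_i(P))=\alpha_{\sigma(i)}(\sigma P)$. Hence (1) and (2) give $C_\sigma t_i=t_{\sigma(i)}C_\sigma$. Since $\theta_\sigma(u_i)=u_{\sigma(i)}$, it follows that
$$C_\sigma\,t(x)=t(\theta_\sigma(x))\,C_\sigma\qquad(x\in\widetilde W).$$

Now put $D_\sigma=t(\tilde w_\sigma)C_\sigma$. Then
$$D_\sigma D_\tau=t\bigl(\tilde w_\sigma\,\theta_\sigma(\tilde w_\tau)\bigr)C_\sigma C_\tau=p(\sigma,\tau)\,t(\tilde w_{\sigma\tau})\,C_\sigma C_\tau.$$
By Lemma 3, $(D_\sigma)$ is a projective action of class
$$\overline{\mathrm{sw}_2(U)}+c(Q_V)-b(G).$$

This action preserves the line $L_{P_0}$. Indeed, $C_\sigma$ sends $L_{P_0}$ to $L_{w_\sigma P_0}$, and by (5), $t(\tilde w_\sigma)$ sends each $L_{wP_0}$ to $L_{ww_\sigma^{-1}P_0}$. So the class is zero. Since $2\,\mathrm{sw}_2(U)=0$, Theorem B follows. ∎

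## 6. Proof of Theorem A

Let $F$ be a local field. We identify sign characters of $\Gamma$ with classes in $H^1(\Gamma,\mathbb Z/2)$ and, by class field theory, with characters of $F^\times$. Put $\psi_\lambda(x)=\psi(\lambda x)$. We use the following published results, each valid for all local fields and all $\psi$.

* **Weil** [We64]. The index $\gamma(Q,\psi)$ depends only on $\psi\circ Q$ and is multiplicative in orthogonal sums.
* **Formal properties of $\epsilon$** [Ta79, §3.6]. It is multiplicative in direct sums, $\epsilon(1,\psi)=1$, and $\epsilon(\chi,\psi_\lambda)=\chi(\lambda)\epsilon(\chi,\psi)$.
* **Jacquet–Langlands** [JL70, Lemma 1.2]. If $E$ is a quadratic étale algebra with sign character $\chi_E$, then $\gamma(\operatorname{Nm}_E,\psi)=\epsilon(\chi_E,\psi)$.
* **Deligne** [De76, Théorème 1.5]. If $U'$ is a virtual real representation of $\Gamma$ with dimension $0$ and trivial determinant, then $\epsilon(U',\psi)=\zeta\bigl(\overline{\mathrm{sw}_2(U')}\bigr)$.

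Let $U_1$ be any virtual real representation. Apply Deligne's theorem to $U_1-\det U_1-(\dim U_1-1)\cdot 1$, which has the same $\mathrm{sw}_2$ as $U_1$ by the Whitney formula. This gives
$$\epsilon(U_1,\psi)=\epsilon(\det U_1,\psi)\,\zeta\bigl(\overline{\mathrm{sw}_2(U_1)}\bigr).\tag{7}$$
In particular, for sign characters $\chi$ and $\chi'$,
$$\epsilon(\chi,\psi)\,\epsilon(\chi',\psi)=\epsilon(\chi\chi',\psi)\,\zeta\bigl(\overline{\chi'\cup\chi}\bigr).\tag{8}$$

**Lemma 5.** *For every nondegenerate quadratic form $Q$ of even dimension,*
$$\gamma(Q,\psi)=\epsilon(\chi_Q,\psi)\,\zeta(c(Q)).$$

*Proof.* It suffices to prove the formula for planes and to show that its right side is multiplicative in orthogonal sums.

*Planes.* Let $Q=\lambda\operatorname{Nm}_E$. Let $X,Y$ be the two primitive idempotents of $E\otimes_F K$. They are isotropic vectors with $XY+YX=\lambda$ in the Clifford algebra. An element $\sigma$ fixes or interchanges them according as $\chi_E(\sigma)=1$ or $-1$.

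The spinor module has a basis $\eta,Y\eta$ with $X\eta=0$. To satisfy (1), let $A_\sigma$ fix this basis when $\chi_E(\sigma)=1$. When $\chi_E(\sigma)=-1$, put
$$A_\sigma\eta=Y\eta,\qquad A_\sigma(Y\eta)=\lambda\eta.$$
Thus $\chi_Q=\chi_E$. The multiplier is $\lambda$ if $\chi_E(\sigma)=\chi_E(\tau)=-1$, and $1$ otherwise. This is the standard cocycle of the quaternion algebra $(E,\lambda)$, which splits exactly when $\lambda$ is a norm from $E$. So $\zeta(c(Q))=\chi_E(\lambda)$. On the other hand,
$$\gamma(Q,\psi)=\gamma(\operatorname{Nm}_E,\psi_\lambda)=\epsilon(\chi_E,\psi_\lambda)=\epsilon(\chi_E,\psi)\,\chi_E(\lambda),$$
as required.

*Sums.* Let $Q,Q'$ have spinor modules $S,S'$, with projective actions $A_\sigma,A'_\sigma$ of parities $d(\sigma),d'(\sigma)\in\mathbb Z/2$. Let $J$ and $J'$ act on $S$ and $S'$ by $(-1)^k$ in degree $k$.

The spinor module of $Q\oplus Q'$ is $S\otimes S'$ with its total grading, where $v+v'$ acts as $v\otimes1+J\otimes v'$. The operators
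$$A''_\sigma=A_\sigma\otimes(J')^{d(\sigma)}A'_\sigma$$
satisfy (1), because $A_\sigma J=(-1)^{d(\sigma)}JA_\sigma$ and $J'v'=-v'J'$. Their parity is $d(\sigma)+d'(\sigma)$. Moving $A'_\sigma$ past $(J')^{d(\tau)}$ shows that their multiplier is $(-1)^{d'(\sigma)d(\tau)}$ times the product of the two given multipliers. Hence
$$\chi_{Q\oplus Q'}=\chi_Q\chi_{Q'},\qquad c(Q\oplus Q')=c(Q)+c(Q')+\overline{\chi_{Q'}\cup\chi_Q}.$$
Multiplicativity now follows from (8). ∎

Applying Lemma 5, Theorem B and (7) in turn, we obtain
$$\gamma(Q_V,\psi)=\epsilon(\det U,\psi)\,\zeta\bigl(\overline{\mathrm{sw}_2(U)}\bigr)\,\zeta(b(G))=\epsilon(U,\psi)\,e(G).$$
Since $e(G)^2=1$, this is Theorem A. ∎
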